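\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\title[Quasi-isometric foliations by surfaces]{Quasi-isometric foliations by surfaces in Gromov hyperbolic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
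We construct closed aspherical $4$-manifolds with word hyperbolic fundamental group that carry a smooth foliation by surfaces whose leaves are uniformly quasi-isometrically embedded in the universal cover. This settles the existence problem for higher dimensional analogues of quasigeodesic flows in the Gromov hyperbolic setting.
\end{abstract}

\maketitle

\section{Introduction}

A foliation of a closed Riemannian manifold $N$ is \emph{quasi-isometric} if there is $K>0$ such that
\[ d_L(x,y)\le K\,d(x,y)+K \]
for every leaf $L$ of the lifted foliation in $\wt N$ and all $x,y\in L$, where $d_L$ is the path metric of $L$. This paper is about the existence of such foliations in the presence of coarse negative curvature.

For one dimensional leaves there is a rich theory. A closed hyperbolic $3$-manifold has no foliation by geodesics \cite{Ze}, but it has quasigeodesic flows when it fibers over the circle \cite{CT,Ze}, and more generally when its first Betti number is positive \cite{FM}. These flows have strong dynamical properties, such as the existence of closed orbits \cite{Fr}.

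For leaves of higher dimension the results have been negative. A closed hyperbolic $3$-manifold has no quasi-isometric foliation by surfaces \cite{Fe1} (see also the discussion of Question 10.4 in \cite{Ca}). A closed hyperbolic manifold has no nontrivial totally geodesic foliation with leaves of dimension at least two (see \cite{Gh,Ze}). Further obstructions, for expanding foliations, are given in \cite{Ha}. Thurston's existence theorem \cite{Th} produces many foliations of higher codimension, but gives no control on the geometry of their leaves.

This leaves the following problem. \emph{Can a closed aspherical manifold with hyperbolic fundamental group carry a quasi-isometric foliation of positive codimension whose leaves have dimension at least two?} Asphericity rules out trivial examples, such as the product of a hyperbolic manifold with a sphere. To our knowledge no example was known in any dimension. We show that there are examples in dimension four, the lowest dimension not excluded by \cite{Fe1}.

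\begin{thmintro}\label{teo.main}
There is a closed, smooth, aspherical $4$-manifold $N$ with word hyperbolic fundamental group which carries a quasi-isometric $C^\infty$ foliation $\cF$ by surfaces.

Moreover, given any closed hyperbolic $3$-manifold $M$, one can choose $N$ so that it retracts onto a hypersurface which is transverse to $\cF$ and is a finite cover of $M$.
\end{thmintro}

The manifolds we construct have positive Euler characteristic, so they carry no foliation of dimension one or three. Their hyperbolicity is in the sense of Gromov. We do not show that they admit Riemannian metrics of negative curvature, and we do not solve the problem in constant curvature or for leaves of dimension at least three.

The manifold $N$ is glued from branched covers of $H\times[-1,1]$, where $H$ is a fibered cover of $M$. The idea of destroying flats by branching goes back to Gromov \cite{Gr} (see also \cite{GT,Br}). We branch along surfaces transverse to the suspension flow. Such surfaces were constructed by Cooper, Long and Reid \cite{CLR}, and Dufour \cite{Du}, refining work of Masters \cite{Ma}, proved that they are abundant. The other essential input is the description of the set of orbits that meet a transverse surface \cite{CLR,Fe2}. It reduces the distortion of the leaves to the behavior of the flow near finitely many periodic orbits, where a perturbation removes it.

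\section{Background}\label{s.background}

\subsection{Hyperbolic groups}\label{ss.hyp}
We refer to \cite{BH} for the Morse lemma and the local-to-global principle for quasigeodesics. We write $\Lambda(\cdot)$ for limit sets. We use two standard facts about quasiconvex subgroups $K_1,K_2$ of a torsion-free hyperbolic group (see \cite{GMRS}).
\begin{itemize}
\item[(Q1)] $\Lambda(K_1)\cap\Lambda(K_2)=\Lambda(K_1\cap K_2)$. In particular, if $\Lambda(K_1)$ contains a fixed point of $g\neq1$, then $K_1$ contains a nontrivial power of $g$.
\item[(Q2)] The nearest point projection of $aK_1$ to $bK_2$ has diameter bounded independently of $a,b$, provided that $aK_1a^{-1}\cap bK_2b^{-1}$ is trivial.
\end{itemize}

A graph of groups is \emph{acylindrical} if all sufficiently long segments of its Bass--Serre tree have trivial pointwise stabilizer.

\begin{theorem}[\cite{BF,Ka}]\label{teo.comb}
Consider a finite acylindrical graph of hyperbolic groups in which the edge groups are quasi-isometrically embedded in the vertex groups. Its fundamental group is hyperbolic, and the vertex groups are quasiconvex in it.
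\end{theorem}

The next lemma will be applied twice to the leaves of our foliation.

\begin{lemma}\label{l.chain}
Given a hyperbolic geodesic space and constants $C,m$, there is $C'$ with the following property. Let $Y_0,\dots,Y_n$ and $S_1,\dots,S_n$ be $C$-quasiconvex sets such that $Y_{i-1}\cap Y_i\cap S_i\ne\emptyset$ and the projection of $S_{i+m}$ to $S_i$ has diameter at most $C$. If a geodesic $c$ from $Y_0$ to $Y_n$ passes within distance $C$ of every $S_i$, then $c$ lies in the $C'$-neighborhood of $\bigcup Y_i$.
\end{lemma}

\begin{proof}
A union of at most $m+2$ consecutive sets $Y_i$ is uniformly quasiconvex. For $1\le i\le n-m$, let $w_i$ be a point in the projection of $S_{i+m}$ to $S_i$. Any geodesic that passes near both $S_i$ and $S_{i+m}$ passes near $w_i$. This applies to $c$, and to a geodesic from $Y_i\cap S_i$ to $Y_{i+m}\cap S_{i+m}$. So $c$ has a point $p_i$ near $Y_i\cup\dots\cup Y_{i+m}$.

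List the initial point of $c$, the points $p_1,\dots,p_{n-m}$, and the final point of $c$. The subsegments between consecutive points of this list cover $c$. Each has both ends near a union of at most $m+2$ consecutive $Y_i$, so it stays near that union.
\end{proof}

\subsection{Suspension flows}\label{ss.susp}
Let $H$ be a closed orientable hyperbolic $3$-manifold that fibers over the circle, and consider the suspension flow of its pseudo-Anosov monodromy. The universal cover is $\wt H=\cO\times\RR$. The \emph{orbit space} $\cO$ is a plane with a singular flat structure. Its flat coordinates $(x,y)$ run along the unstable and stable foliations respectively. We normalize the second coordinate $\theta:\wt H\to\RR$ so that $e^{2\theta}dx^2+e^{-2\theta}dy^2+d\theta^2$ is invariant under deck transformations. The flow is generated by $X=\partial_\theta$.

The stabilizer of a leaf of $\cO$ is trivial or cyclic. In the second case it fixes exactly one orbit in the leaf, and such orbits are called \emph{periodic}. A \emph{half leaf} of a periodic orbit $\gamma$ is a component of its stable or unstable leaf minus $\gamma$. A \emph{leaf line} is a properly embedded line in a leaf. Two distinct orbits are never at finite Hausdorff distance.

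Near a periodic orbit $\gamma$, take flat coordinates centered at $\gamma$ and put $\hat x=e^\theta x$, $\hat y=e^{-\theta}y$. In the coordinates $(\hat x,\hat y,\theta)$,
\begin{equation}\label{eq.saddle}
X=\partial_\theta+(\hat x\,\partial_{\hat x}-\hat y\,\partial_{\hat y}).
\end{equation}
The function $h_\gamma=|\hat x\hat y|=|xy|$ is constant along orbits and vanishes exactly on the local stable and unstable leaves of $\gamma$.

Near a $p$-pronged singular orbit we use $(\hat x+i\hat y)^{2/p}$ and $\theta$ as smooth coordinates. Then $X$ is Lipschitz, and smooth away from the singular orbits. Multiply the bracket in \eqref{eq.saddle} by a function of the distance to the singular orbit that is flat at $0$, positive elsewhere, and equal to $1$ outside a small tube. Doing this at every singular orbit gives a smooth vector field, as $C^0$-close to $X$ as we like, which we call a \emph{smoothing} of $X$ (compare \cite{GK}). It still preserves $h_\gamma$, and the orbits that stay near $\gamma$ for all positive or all negative time are still those of the local stable or unstable leaf.

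Since $\theta$ is Lipschitz, the orbits of all vector fields $Z$ that are $C^0$-close to $X$ and satisfy $d\theta(Z)=1$ are quasigeodesics with uniform constants.

\subsection{Transverse surfaces}\label{ss.transverse}
The cut-and-cross-join surfaces of \cite{CLR} are closed immersed surfaces made of pieces of fibers and of annuli along the flow. After tilting the annuli they are smooth and transverse to $X$. Their lifts to $\wt H$ are properly embedded planes \cite{CLR}.

\begin{theorem}[Dufour \cite{Du}]\label{teo.dufour}
Any two distinct points of $\partial\wt H$ are separated by the limit circle of a lift of a quasi-Fuchsian cut-and-cross-join surface.
\end{theorem}

A properly embedded transverse plane $S\subset\wt H$ has a \emph{past side} and a \emph{future side}, so each orbit meets it at most once. The \emph{shadow} of $S$ is its projection to $\cO$, an open connected set.

\begin{theorem}[\cite{CLR,Fe2}; see also \cite{LMT}]\label{teo.shadow}
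Let $S$ be a lift of a closed connected embedded surface transverse to the flow. The frontier of the shadow of $S$ is a disjoint union of stable and unstable leaf lines.
\end{theorem}

We also use that closed hyperbolic $3$-manifolds virtually fiber, and that quasi-Fuchsian subgroups of their fundamental groups are separable \cite{Ag}.

\section{Idea of the proof of Theorem \ref{teo.main}}

Let $\Sigma\subset H$ be a separating surface transverse to the flow. The double cover of $H\times[-1,1]$ branched along $\Sigma\times\{0\}$ is a $4$-manifold with four boundary components, each a copy of $H$. We call it a book. The preimages of the orbits of the flow foliate it by surfaces.

We glue many books, built on different surfaces, along a $4$-valent graph. A closed curve of $H$ can be pushed from one boundary component of a book to another only if it does not cross $\Sigma$ essentially. So if the surfaces fill $H$ and the graph is well chosen, no curve can be pushed forever, and the resulting manifold has hyperbolic fundamental group. This is done in \S\ref{s.manifold}.

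The leaves are then quasiconvex, but they are not uniformly undistorted. An orbit may follow a lift $S$ of $\Sigma$ for a very long time before crossing it. The side of $S$ that the orbit comes from has two copies in the book. So the leaf contains two long arcs that are close in the ambient manifold, but are joined in the leaf only through the crossing point.

By Theorem \ref{teo.shadow}, this happens only for orbits that pass very near one of finitely many periodic orbits $\gamma$. The time they spend near $\gamma$ is measured by $h_\gamma$. In \S\ref{s.surfaces} we construct perturbations of the flow that shift the value of $h_\gamma$. We then use different perturbations on the two copies of each side, so that the two arcs cannot both stay near $\gamma$ for long. A leaf may pass through several books near $\gamma$, and we choose the shifts so that they can never cancel. This is carried out in \S\ref{s.foliation}.

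\section{Surfaces transverse to suspension flows}\label{s.surfaces}

\subsection{Setup}
Let $\Sigma=f^{-1}(0)\subset H$ be a regular level set, possibly disconnected, whose components are quasi-Fuchsian. Its \emph{planes} are the components of its preimage in $\wt H$. Its \emph{pages} are the closures of the complementary regions, and each page has a sign, that of $f$.

Let $\delta\in\pi_1(H)$ be nontrivial. We say that $\Sigma$ is \emph{tangent} to $\delta$ if the limit set of some plane contains both fixed points of $\delta$. We say that $\Sigma$ \emph{crosses} $\delta$ if the limit set of no page contains both. In the remaining case there is exactly one page whose limit set contains both, and we call $\Sigma$ \emph{positive} or \emph{negative} for $\delta$ according to the sign of that page.

\begin{proposition}\label{p.walls}
Every closed hyperbolic $3$-manifold has an orientable fibered finite cover $H$ containing surfaces $\Sigma_j=f_j^{-1}(0)$, $1\le j\le m$, as above and transverse to the flow, such that:
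\begin{enumerate}
\item\label{i.maln} for each $j$, distinct planes of $\Sigma_j$ have disjoint limit sets;
\item\label{i.count} for each $\delta\neq1$, the number of $\Sigma_j$ that cross $\delta$ is more than twice the number that are tangent to $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with an orientable fibered cover $H_0$. Separation by a limit circle is an open condition, and the space of geodesics is cocompact. So by Theorem \ref{teo.dufour} there are finitely many transverse surfaces whose lifts separate every pair of points at infinity. Let $\mathcal S$ be the family of these lifts. It is locally finite and uniformly quasiconvex, so there is $n_0$ such that any two points at infinity lie in the limit sets of at most $n_0$ of its members.

The ends of any geodesic $c$ are separated by infinitely many members. Indeed, translate the points $c(n)$ into a compact set and apply the separation property to a limit of the translated geodesics. This gives members that separate the ends of $c$ and pass uniformly near $c(n)$, for infinitely many $n$. A single member cannot do this infinitely often, since its limit set would then contain an end of $c$.

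By compactness, there is $D$ such that the ends of every geodesic are separated by $2n_0+1$ members at mutual distance at most $D$. Enlarge $D$ so that members at distance more than $D$ have disjoint limit sets. By separability, there is a finite index normal subgroup $\Gamma_1$ of $\pi_1(H_0)$ such that, for $S\in\mathcal S$ and $g\in\Gamma_1$, either $gS=S$ or $d(gS,S)>D$.

Each of the finitely many $\Gamma_1$-orbits in $\mathcal S$ gives an embedded surface in $\wt H_0/\Gamma_1$. Let $H$ be the mod $2$ homology cover of this manifold, and let $\Sigma_1,\dots,\Sigma_m$ be the preimages of these surfaces. They are null-homologous mod $2$, so they are regular zero sets of smooth functions. Item (\ref{i.maln}) holds by the choice of $D$. The $2n_0+1$ members that separate the fixed points of $\delta$ lie in different $\Gamma_1$-orbits, while at most $n_0$ of the surfaces are tangent to $\delta$. This gives (\ref{i.count}).
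\end{proof}

We fix $H$ and the $\Sigma_j$ from now on.

\subsection{Parallel orbits}
An orbit of $X$ is \emph{parallel} to a plane $S$ if it is disjoint from $S$ and lies in a bounded neighborhood of $S$.

\begin{lemma}\label{l.parallel}
Let $S$ be a plane of $\Sigma_j$, with stabilizer $K$ and shadow $\Omega$.
\begin{enumerate}
\item Up to the action of $K$, finitely many orbits are parallel to $S$. Each is invariant under a nontrivial element of $K$, and lies in the interior of a page of $\Sigma_j$ adjacent to $S$.
\item A half leaf of an orbit parallel to $S$ is either contained in $\Omega$ or disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Omega$ is connected, it lies on one side of each frontier line. Of three frontier lines crossing a foliated rectangle in the same direction, the middle one would separate the other two. So the frontier lines form a locally finite family. The complement of $\Omega$ is the union of the closed half planes that they bound, and this family is locally finite too.

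By the Morse lemma, all orbits parallel to $S$ lie in a fixed neighborhood of $S$. Let $C$ be a compact set whose $K$-translates cover this neighborhood. The projection of $C$ to $\cO$ meets finitely many of the half planes.

Let $\gamma$ be parallel to $S$, and let $D$ be a half plane containing it. If $z\in\gamma$ and $kz\in C$ with $k\in K$, then $kD$ is one of these finitely many half planes. So there are finitely many possibilities for $D$ up to $K$, and $\gamma$ lies in a bounded neighborhood of an orbit of the stabilizer of $D$ in $K$. This stabilizer is therefore infinite. It preserves the leaf containing $\partial D$, so it is cyclic and preserves the periodic orbit $\gamma'$ of that leaf. As $\gamma$ and $\gamma'$ are at finite Hausdorff distance, $\gamma=\gamma'$.

Both ends of $\gamma$ are in $\Lambda(S)$. By Proposition \ref{p.walls}(\ref{i.maln}), no other plane of $\Sigma_j$ meets $\gamma$ or separates it from $S$. This proves (i).

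Suppose that a half leaf $\ell$ of $\gamma$ meets both $\Omega$ and its complement. Then some frontier line crosses $\ell$ transversely. Its translates under a nontrivial element of $K$ preserving $\ell$ accumulate at $\gamma$. This contradicts local finiteness, and proves (ii).
\end{proof}

\subsection{Perturbations}
Call an orbit \emph{special} if it is parallel to a plane of some $\Sigma_j$. The special orbits project to finitely many closed orbits of $H$. For small $r>0$, the tubes $U_\gamma=\{|\hat x|,|\hat y|\le r\}$ around the special orbits are pairwise disjoint. A curve \emph{passes $\gamma$ with offset $a$} if it contains a point of $U_\gamma$ where $h_\gamma=a$.

\begin{proposition}\label{p.perturb}
There are $r,\eps>0$, a smoothing $Z$ of $X$, and smooth vector fields $Y_j^\pm$ supported in $\{\pm f_j>0\}$, with the following properties. For $e=(e_j^\pm)\in[0,\eps]^{2m}$ put
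\[ Z_e=Z+\sum_{j,\pm}e_j^\pm\,Y_j^\pm . \]
Then $d\theta(Z_e)=1$, the field $Z_e$ is transverse to every $\Sigma_j$, and:
\begin{enumerate}
\item\label{i.tube} If a special orbit $\gamma$ misses all the planes of $\Sigma_j$, then so does $U_\gamma$.
\item\label{i.graze} Suppose a ray of $Z_e$ starts on a plane $S$ and ends at a point of $\Lambda(S)$. Then there is $\gamma$ parallel to $S$ such that the ray passes $\gamma$ with offset $0$ and ends at an endpoint of $\gamma$.
\item\label{i.leave} An orbit of $Z_e$ that passes $\gamma$ with offset in $(0,\eps]$ has no endpoint in common with $\gamma$.
\item\label{i.shift} Let $\gamma$ be parallel to a plane $S$ of $\Sigma_j$, and let $\pm$ be the sign of the page containing $\gamma$. Let $e,e'$ differ only in the coordinate $e_j^\pm$, by an amount $s$. Suppose an orbit of $Z_e$ passes $\gamma$ with offset $a\le\eps$ and meets $S$ at $p$. Then the orbit of $Z_{e'}$ through $p$ passes $\gamma$ with offset $|a+\kappa s|$, where $0.9\le|\kappa|\le1.1$.
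\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The vector fields.} Let $\gamma$ be parallel to a plane $S$ of $\Sigma_j$ and lie on its past side. Let $\ell$ be an unstable half leaf of $\gamma$ contained in the shadow of $S$. The orbits of $\ell$ meet $S$ in a line, which projects to a closed leaf of the unstable foliation induced on $\Sigma_j$. There are finitely many such closed leaves, and distinct ones are disjoint.

Near $\ell$ use flat coordinates centered at $\gamma$, with $\ell=\{y=0,\ x>0\}$. The stabilizer of $\ell$ acts by maps $(x,y)\mapsto(\mu x,\mu^{-1}y)$. Let $\tau$ be the time the flow takes to reach $S$, and put
\[ Y_\ell=\chi(xy)\,\omega(\tau)\,x^{-1}\partial_y . \]
Here $\chi$ is a bump function with small support, equal to $1$ near $0$. The function $\omega\ge0$ has integral $1$ and is supported in a short interval of small positive numbers. Then $Y_\ell$ descends to $H$. It is supported near the closed leaf, slightly in the past of $\Sigma_j$, and $Y_\ell(xy)=\omega(\tau)$ near $\ell$.

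Do the same, with time reversed, for the stable half leaves of the parallel orbits on the future side. Let $Y_j^\pm$ be the sum of those fields for $\Sigma_j$ that are supported in $\{\pm f_j>0\}$, one for each closed leaf. We take the supports of these summands to be disjoint. A half leaf contains no periodic orbit, so we may also assume that the supports miss all special and singular orbits.

Choose $r$ so that the tubes miss the supports and (\ref{i.tube}) holds. It remains to check the other items when $Z$ is a sufficiently close smoothing and $\eps$ is sufficiently small. Up to deck transformations, there are finitely many planes, special orbits and half leaves to consider.

\smallskip
\emph{Item (\ref{i.graze}).} Say the ray is a backward ray. By the Morse lemma it stays on the past side of $S$, within a uniform distance $R$ of $S$. This region has compact quotient by the stabilizer of $S$. By Lemma \ref{l.parallel}, the maximal $X$-invariant subset of the quotient consists of finitely many closed orbits, which are the images of parallel orbits.

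The maximal invariant subset of a compact set varies upper semicontinuously with the flow. So for $Z_e$ it lies in the interior of the corresponding tubes. The ray is thus eventually contained in one tube $U_\gamma$. There $Z_e=Z$, so the ray lies in the local unstable leaf of $\gamma$.

\smallskip
\emph{Item (\ref{i.leave}).} An orbit with small positive offset leaves $U_\gamma$ in forward time near an unstable half leaf, and in backward time near a stable one. The orbits of $X$ in these half leaves go arbitrarily far from $\gamma$. By compactness, they reach any prescribed distance in bounded time after leaving $U_\gamma$. The same then holds for the orbit of $Z_e$. If the prescribed distance is large enough, the Morse lemma shows that neither of its ends is an end of $\gamma$.

\smallskip
\emph{Item (\ref{i.shift}).} Say $\gamma$ is on the past side of $S$. Since the orbit goes on to meet $S$, it leaves $U_\gamma$ in forward time, near an unstable half leaf $\ell$.

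Suppose $\ell$ is disjoint from the shadow. Its orbits are not parallel to $S$, by Lemma \ref{l.parallel}(i), so they go arbitrarily far from $S$ in forward time without meeting it. As in the previous item, our orbit then goes so far from $S$ that it can never return. This is a contradiction, so by Lemma \ref{l.parallel}(ii) the half leaf $\ell$ lies in the shadow.

Consider the orbit segments of $X$ in $\ell$ that go from the side $\{\hat x=r\}$ of $U_\gamma$ to $S$. They form a compact family modulo a cyclic group. They miss the singular orbits, so $Z=X$ near them. They lie in a single page of $\Sigma_j$, as do their entire pasts, so they meet the support of $Y_j^\pm$ only in that of $Y_\ell$.

For $p\in S$ near $\ell$, follow the orbit of $Z_e$ backwards from $p$ to $\{\hat x=r\}$, and let $g(p,e)$ be the value of $xy$ there. The function $g$ is smooth. For $e=0$ and $p$ in $\ell$,
\[ \frac{\partial g}{\partial e_j^\pm}=-\int\omega=-1 . \]
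So this derivative lies in $[-1.1,-0.9]$ for all small $e$ and all $p$ near $\ell$. The two offsets are $|g(p,e)|$ and $|g(p,e')|$, and the claim follows from the mean value theorem.
\end{proof}

\section{Gluing branched covers}\label{s.manifold}

\subsection{Books}
Put $H_j^\pm=\{\pm f_j\ge0\}$ and define the \emph{book}
\[ B_j=\{(z,u)\in H\times\CC\ :\ \operatorname{Im}u^2=f_j(z),\ |\operatorname{Re}u^2|\le1\}. \]
It is a smooth compact $4$-manifold, and $(z,u)\mapsto(z,\operatorname{Re}u^2)$ is a double cover of $H\times[-1,1]$ branched along $\Sigma_j\times\{0\}$. Let $q:B_j\to H$ be the projection. It is a submersion except along $\{u=0\}$, where the image of $dq$ is $T\Sigma_j$.

The four closed quadrants of the $u$-plane cut $B_j$ into two copies of $H_j^+\times[-1,1]$, indexed by $\alpha\in\ZZ/2$, and two copies of $H_j^-\times[-1,1]$, indexed by $\beta\in\ZZ/2$. There are four boundary components, and $q$ maps each of them diffeomorphically onto $H$. Each meets one positive and one negative quadrant, and we label it by the pair $(\alpha,\beta)$.

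In the universal cover $\wt B_j$ we use the following terms.
\begin{itemize}
\item A \emph{face} is a boundary component.
\item A \emph{binding} is a component of the preimage of $\{u=0\}$.
\item A \emph{block} is a component of the preimage of a quadrant. It is a product $a\times[-1,1]$, where $a$ is a page, and its two ends lie in two different faces.
\end{itemize}
The book deformation retracts onto $\{\operatorname{Re}u^2=0\}$, which consists of two copies of $H$ glued along $\Sigma_j$. So it is aspherical, and the blocks and bindings are the vertices of a bipartite Bass--Serre tree $\cT$. Each binding is adjacent to four blocks.

A face $P$ with label $(\alpha,\beta)$ determines a subtree $\cT_P$. It consists of the blocks that $P$ meets, which are positive of index $\alpha$ or negative of index $\beta$, together with all the bindings adjacent to them. For distinct faces $P,P'$ there are three possibilities:
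\begin{itemize}
\item $\cT_P$ and $\cT_{P'}$ are disjoint;
\item they intersect in one binding, and the labels differ in both entries;
\item they intersect in one block and its adjacent bindings, and the labels agree exactly in the entry that indexes this block.
\end{itemize}
In the last two cases we say that the faces \emph{share} the binding or the block.

\begin{lemma}\label{l.book}
The group $\pi_1(B_j)$ is hyperbolic, and the stabilizers of faces are quasiconvex. No nontrivial element preserves two distinct bindings. If a nontrivial element preserves two distinct faces, then they share a block or a binding, and the element preserves it.
\end{lemma}

\begin{proof}
An element preserving two bindings preserves two bindings adjacent to a common block. The stabilizer of a block injects in $\pi_1(H)$ under $q_*$, so the element is trivial by Proposition \ref{p.walls}(\ref{i.maln}). Thus the action on $\cT$ is acylindrical, and Theorem \ref{teo.comb} gives hyperbolicity. The boundary components are retracts of $B_j$, by means of $q$, so their groups are quasiconvex.

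If $\cT_P$ and $\cT_{P'}$ are disjoint, the shortest path between them begins and ends at two distinct bindings. An element preserving $P$ and $P'$ fixes this path, so it is trivial.
\end{proof}

\subsection{The gluing graph}
A \emph{labelled graph} is a finite $4$-valent graph in which each vertex $v$ has a type $j(v)\in\{1,\dots,m\}$, and the four half edges at $v$ are labelled by the four pairs $(\alpha,\beta)$.

For a labelled graph $G$ and a nontrivial $\delta\in\pi_1(H)$, we define the \emph{split graph} $G^\delta$. It has the same edges as $G$, and each vertex $v$ is treated as follows.
\begin{itemize}
\item If $\Sigma_{j(v)}$ is tangent to $\delta$, keep $v$.
\item If $\Sigma_{j(v)}$ crosses $\delta$, split $v$ into four vertices of valence one.
\item If $\Sigma_{j(v)}$ is positive for $\delta$, split $v$ into two vertices of valence two according to the value of $\alpha$. If it is negative, do the same according to $\beta$.
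\end{itemize}
Only finitely many splitting rules arise as $\delta$ varies.

\begin{proposition}\label{p.graph}
There is a connected labelled graph $G_0$ such that $G_0^\delta$ is a forest for every $\delta\ne1$.
\end{proposition}

\begin{proof}
We use the configuration model \cite{Bo}, followed by a switching argument. Take $k$ vertices of each type, with $k$ large, and match the $n=4km$ half edges uniformly at random.

Fix a splitting rule, with $c$ crossing types and $t$ tangent types. A \emph{turn} is an ordered pair of distinct half edges at one vertex of the split graph. By Proposition \ref{p.walls}(\ref{i.count}), the number of turns is
\[ D=4k(m-c+2t)\le n(1-1/m). \]
Hence $D/(n-1)\le\rho:=1-1/(2m)$ for large $k$.

There are at most $D(D-2)\cdots(D-2l+2)$ sequences of $l$ turns with pairwise distinct half edges. Any $l$ given disjoint pairs of half edges are matched with probability $[(n-1)(n-3)\cdots(n-2l+1)]^{-1}$. So the expected number of embedded cycles of length $l$ is at most $\rho^l$. Likewise, the expected number of embedded paths with $l\ge1$ interior vertices is at most $D\rho^{l-1}$.

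Sum over $l$ and over the splitting rules, and apply Markov's inequality. We get a constant $C$, independent of $k$, and a matching for which the split graphs have at most $C$ cycles in total and at most $Ck$ pairs of edges lying in a common component. In particular every component has $O(\sqrt k)$ edges.

Suppose an edge $\epsilon$ lies on a cycle of some split graph. For large $k$ there is an edge $\epsilon'$ that lies in a different component from $\epsilon$ in every split graph. Cut both edges, and match each half of $\epsilon$ with a half of $\epsilon'$.

In each split graph, the two components involved are replaced by at most two components, so the first Betti number does not increase. If $\epsilon$ was on a cycle, they are replaced by one component, and the first Betti number drops by one. The maximal size of a component at most doubles. After at most $C$ such steps all the split graphs are forests. Let $G_0$ be a component of the resulting graph.
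\end{proof}

\subsection{Hyperbolicity}
Let $G$ be a finite connected cover of $G_0$, with the induced labels. Take a copy of $B_{j(v)}$ for each vertex $v$ of $G$. For each edge, identify the two corresponding boundary components by the diffeomorphism that commutes with $q$. Using the collars given by $\operatorname{Re}u^2$, we obtain a closed smooth aspherical $4$-manifold $N_G$ and a smooth map $q:N_G\to H$. We also write $q$ for its lift to the universal covers, which is Lipschitz.

The manifold $N_G$ retracts onto each of the glued copies of $H$. Since $\chi(B_j)=-\chi(\Sigma_j)>0$ and $\chi(H)=0$, we have $\chi(N_G)>0$.

The lifted books and the faces are the vertices and edges of a Bass--Serre tree. A \emph{path of faces} $P_0,\dots,P_n$ is the sequence of edges along a geodesic of this tree.

\begin{lemma}\label{l.path}
Let $P_0,\dots,P_n$ be a path of faces and let $\delta\in\pi_1(H)$ be nontrivial. Suppose that, for each $i$, the faces $P_{i-1}$ and $P_i$ share a block or a binding whose image under $q$ has both fixed points of $\delta$ in its limit set. Then the path projects to an embedded path in $G_0^\delta$. In particular $n<|E(G_0)|$, and the books of the path whose surface is tangent to $\delta$ lie over distinct vertices of $G_0$.
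\end{lemma}

\begin{proof}
If two consecutive faces share only a binding, the surface of their book is tangent to $\delta$. If they share a block, the surface is either tangent to $\delta$ or has the sign of that block for $\delta$, and the two labels agree in the corresponding entry. In all cases the two half edges form a turn of $G_0^\delta$. So the projected path is immersed in a forest, and hence embedded.
\end{proof}

\begin{proposition}\label{p.hyp}
The group $\pi_1(N_G)$ is hyperbolic, and the lifted books are quasi-isometrically embedded. Two faces that are the ends of a path of faces with $n\ge|E(G_0)|$ have stabilizers with trivial intersection.
\end{proposition}

\begin{proof}
Suppose $g\ne1$ preserves $P_0$ and $P_n$, and hence every face between them. The element $\delta=q_*(g)$ is nontrivial, because $q_*$ is injective on the stabilizer of a face. By Lemma \ref{l.book}, the hypothesis of Lemma \ref{l.path} holds, so $n<|E(G_0)|$. Now apply Theorem \ref{teo.comb}.
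\end{proof}

\section{The foliation}\label{s.foliation}

\subsection{Setup}
Number the vertices of $G_0$ as $V=\{1,\dots,|V|\}$, and put $\eps_v=3^{-v}\eps$. A \emph{state} is an element $\sigma$ of $(\ZZ/2)^{V\times\{+,-\}}$. Regarding its entries as $0$ or $1$, define $e(\sigma)\in[0,\eps]^{2m}$ by
\[ e(\sigma)_j^\pm=\sum_{v\,:\,j(v)=j}\sigma_{v,\pm}\,\eps_v . \]

We define a cover of $G_0$ whose vertices are the pairs $(v,\sigma)$. The half edge $(\alpha,\beta)$ at $(v,\sigma)$ is given the state obtained from $\sigma$ by adding $\alpha$ to $\sigma_{v,+}$ and $\beta$ to $\sigma_{v,-}$. Two half edges are joined when they lie over the two halves of an edge of $G_0$ and have the same state. Let $G$ be a component of this cover, and let $N=N_G$. Every edge of $G$ has a state $\sigma$, and we put the vector field $Z_{e(\sigma)}$ on the corresponding copy of $H$.

Consider a book of type $j$. The two boundary components that meet a given positive quadrant carry fields that differ by a multiple of $Y_j^-$, so these fields agree on $H_j^+$. The analogous statement holds for negative quadrants. Thus each quadrant is assigned a vector field on $H_j^\pm$, and all four fields agree near $\Sigma_j$.

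Foliate the book by the preimages under $q$ of the orbits of these fields. The fields are transverse to $\Sigma_j$, so $q$ is transverse to their orbits. We therefore get a smooth foliation by surfaces. It is a product near the boundary, so the foliations of the books fit together into a $C^\infty$ foliation $\cF$ of $N$, transverse to the glued copies of $H$.

We record one consequence of the construction.
\begin{itemize}
\item[$(*)$] If two faces share a block of sign $\pm$ in a book over $v\in V$, then their parameters $e$ differ only in the coordinate $e_{j(v)}^\mp$, by $\eps_v$.
\end{itemize}

From now on, leaves are leaves of the lifted foliation in $\wt N$. In a block $a\times[-1,1]$ they cut out \emph{strips} $o\times[-1,1]$, where $o$ is a maximal orbit segment in $a$. Since $\theta\circ q$ is Lipschitz, the orbits in faces are uniform quasigeodesics of $\wt N$.

\begin{lemma}\label{l.tree}
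Let $L$ be a leaf. It meets each block in at most one strip, and each face in at most one orbit. The lifted books that it meets form a subtree of the Bass--Serre tree of $N$. In each of these books, the blocks and bindings that it meets form a subtree of $\cT$.
\end{lemma}

\begin{proof}
Let $L_0$ be a component of the intersection of $L$ with a lifted book. Form the connected graph whose vertices are the strips of $L_0$ and the points where $L_0$ meets a binding, with edges given by incidence. It maps to $\cT$.

This map is locally injective. Indeed, the four strips at a point of a binding lie in four different blocks, and the two ends of a strip lie on different bindings because an orbit crosses a plane at most once. Since $\cT$ is a tree, the map is injective. Its image meets $\cT_P$ in a connected set, so $L_0$ meets each face $P$ in at most one orbit.

It follows that the graph formed by all such components $L_0$ and their boundary orbits maps locally injectively, hence injectively, to the Bass--Serre tree of $N$.
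\end{proof}

\subsection{Quasiconvexity}

\begin{proposition}\label{p.qc}
The leaves are uniformly quasiconvex in $\wt N$.
\end{proposition}

\begin{proof}
First take two points of a leaf $L$ in one lifted book. By Lemma \ref{l.tree}, they are joined by a chain of strips $Y_i$ that follows a geodesic of $\cT$, with consecutive strips meeting on bindings $S_i$. The strips are uniformly quasiconvex.

A bounded neighborhood of each $S_i$ separates the book, and the book is quasi-isometrically embedded. So a geodesic between the two points passes uniformly near each $S_i$. By Lemma \ref{l.book} and (Q2), distinct bindings have bounded projections to each other. Lemma \ref{l.chain}, with $m=1$, shows that the intersection of $L$ with a book is uniformly quasiconvex.

For two arbitrary points of $L$, let the $Y_i$ be the intersections of $L$ with the books along the Bass--Serre geodesic between the points. Let the $S_i$ be the faces between these books. These faces separate the two points. By Proposition \ref{p.hyp} and (Q2), Lemma \ref{l.chain} applies with $m=|E(G_0)|$.
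\end{proof}

\subsection{Asymptotic rays}
The next proposition is the step that uses the perturbations. It says that two asymptotic rays in a leaf are also close within the leaf.

\begin{proposition}\label{p.rays}
Let $P_0,\dots,P_n$ be a path of faces. Let $r\subset P_0$ and $r'\subset P_n$ be orbit rays that lie in one leaf $L$ and are at finite Hausdorff distance in $\wt N$. Then, for each $i$, the faces $P_{i-1}$ and $P_i$ share a block, and $q(r)$ is eventually contained in the interior of the page of that block.
\end{proposition}

\begin{proof}
Since $\theta\circ q$ is Lipschitz, both rays are forward rays or both are backward rays. By symmetry we assume that they are backward rays. Let $\xi\in\partial\wt N$ be their common endpoint, and let $\xi_0\in\partial\wt H$ be the common endpoint of $q(r)$ and $q(r')$.

Every path from $r$ to $r'$ meets each $P_i$, so $\xi\in\Lambda(P_i)$. By (Q1) and Lemma \ref{l.book}, consecutive faces share a block or a binding whose limit set contains $\xi$. The leaf $L$ meets this block or binding, by Lemma \ref{l.tree} and the Helly property of subtrees. Whenever two consecutive faces share only a binding, insert between them one of the other two faces at that binding.

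We obtain faces $F_0,\dots,F_k$ such that $F_{i-1}$ and $F_i$ share a block met by $L$. Let $a_i$ be the page of this block, so that $\xi_0\in\Lambda(a_i)$. Put $o_i=q(L\cap F_i)$. The orbits $o_{i-1}$ and $o_i$ have the same nonempty intersection with $a_i$.

It is enough to show that each of these intersections contains a backward ray. In that case $q(r)$ is eventually in the interior of every $a_i$. Then no face was inserted, because an inserted face gives two pages with disjoint interiors.

Suppose then that $l$ is the first index for which $o_{l-1}\cap a_l$ contains no backward ray. The orbit $o_{l-1}$ has backward endpoint $\xi_0$, and it enters $a_l$ through a plane $S$. The point $\xi_0$ lies in the limit sets of both sides of $S$, so $\xi_0\in\Lambda(S)$. By Proposition \ref{p.perturb}(\ref{i.graze}), the orbit $o_{l-1}$ passes a special orbit $\gamma$ with offset $0$, and $\xi_0$ is an endpoint of $\gamma$. Moreover $\gamma$ is not contained in $a_l$.

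Let $\delta\ne1$ preserve $\gamma$. By (Q1), both endpoints of $\gamma$ lie in every $\Lambda(a_i)$, and Lemma \ref{l.path} applies to $P_0,\dots,P_n$ and $\delta$.

We now follow the offset from $o_{i-1}$ to $o_i$, for $i\ge l$. Let $v$ be the vertex of $G_0$ below the book in question, and let $j=j(v)$.

The orbit $\gamma$ meets no plane of $\Sigma_j$. Indeed, if it met a plane $S'$, its two endpoints would lie in the limit sets of opposite sides of $S'$. Both lie in $\Lambda(a_i)$, so one of them would be in $\Lambda(S')$. A power of $\delta$ would then preserve $S'$, and $\gamma$ would meet $S'$ more than once, which is impossible. There are thus two cases.
\begin{itemize}
\item If $\gamma\subset a_i$, then $U_\gamma\subset a_i$ by Proposition \ref{p.perturb}(\ref{i.tube}). So $o_i$ passes $\gamma$ with the same offset as $o_{i-1}$.
\item Otherwise a plane $S_i\subset\partial a_i$ separates $\gamma$ from $a_i$. Then $\gamma$ is parallel to $S_i$, and $\Sigma_j$ is tangent to $\delta$. The orbit $o_{i-1}$ meets both $U_\gamma$ and $a_i$, so it crosses $S_i$, and $o_i$ crosses $S_i$ at the same point. The page containing $\gamma$ has sign opposite to that of $a_i$. By $(*)$ and Proposition \ref{p.perturb}(\ref{i.shift}), an offset $a\le\eps$ is replaced by $|a+\kappa\eps_v|$, with $0.9\le|\kappa|\le1.1$.
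\end{itemize}

The second case occurs for $i=l$. It occurs at most once in each book: if a face was inserted, the two pages involved are the two adjacent to the plane parallel to $\gamma$, and one of them contains $\gamma$. By Lemma \ref{l.path}, the vertices $v_1,\dots,v_p$ at which it occurs are therefore distinct.

So the offset never exceeds $1.1\sum_v\eps_v<\eps$, and $o_k$ passes $\gamma$ with offset
\[ \Big|\sum_{i=1}^p\kappa_i\,\eps_{v_i}\Big|,\qquad 0.9\le|\kappa_i|\le1.1,\quad p\ge1 . \]
If $v$ is the smallest of the $v_i$, this is at least $(0.9-0.55)\,\eps_v>0$. By Proposition \ref{p.perturb}(\ref{i.leave}), the orbit $o_k$ has no endpoint in common with $\gamma$. But $o_k$ contains $q(r')$, which ends at $\xi_0$. This contradiction finishes the proof.
\end{proof}

\subsection{Uniform properness}

\begin{definition}
A \emph{step} is an arc $\{z\}\times[-1,1]$ in a block. It lies in a leaf, joins two faces, and has uniformly bounded length. A \emph{staircase} is a concatenation of steps and of orbit segments in faces.
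\end{definition}

\begin{proposition}\label{p.proper}
For every $R$ there is $R'$ such that, if $x,y$ lie in a leaf $L$ and $d(x,y)\le R$, then $d_L(x,y)\le R'$.
\end{proposition}

\begin{proof}
After moving the points a bounded distance along steps, we may assume that they lie in faces.

We first show that they are joined by a staircase with at most $k=k(R)$ steps. The path of faces between them has bounded length, and all its faces pass within distance $R$ of $x$. So two consecutive faces $P,P'$ of this path form one of finitely many configurations up to deck transformations. In particular the distance between $\cT_P$ and $\cT_{P'}$ is bounded.

By Lemma \ref{l.tree}, the leaf $L$ meets every block and binding on the shortest path between these subtrees, or meets their intersection if they intersect. At each binding that it meets, it meets all four blocks, so one can pass between any two of the four faces there in at most two steps. Since $L$ meets each face in a single orbit, these steps can be connected by orbit segments. This gives the required staircase.

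Suppose now that the proposition fails for pairs $x_n,y_n\in L_n$. Among the staircases from $x_n$ to $y_n$ with at most $k$ steps, choose one whose orbit segments have total duration within $1$ of the infimum. This total tends to infinity. Pass to a subsequence along which the number of steps is constant and each orbit segment either has bounded duration or has duration tending to infinity. The staircase then consists of long quasigeodesic segments, joined by connecting pieces of bounded length.

If the Gromov products at all the junctions between consecutive long segments were bounded, the local-to-global principle would give $d(x_n,y_n)\to\infty$. So, along a subsequence, the Gromov product at one junction tends to infinity.

Translate this junction into a compact set and pass to a further subsequence. The two long segments lie in fixed faces $P$ and $P'$. They converge to rays $r\subset P$ and $r'\subset P'$ that lie in one leaf and are at finite Hausdorff distance. In particular they point in the same time direction.

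Apply Proposition \ref{p.rays} to the path of faces from $P$ to $P'$. If $T$ is large, the point of $q(r)$ at time $T$ from its origin lies in the interior of all the pages given by that proposition. For large $n$, the same holds for the corresponding point of the first long segment. From that point we can go from $P$ to $P'$ inside $L_n$ by consecutive steps, one for each book between $P$ and $P'$.

We arrive on the orbit $L_n\cap P'$, at the same value of $\theta\circ q$, and hence on the second long segment. Any staircase from $P$ to $P'$ uses at least one step in each of these books, so this shortcut does not increase the number of steps. It decreases the total duration by at least $2T-C$, where $C$ does not depend on $T$ or $n$. For large $T$ this contradicts the choice of the staircase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.main}]
Apply Proposition \ref{p.walls} to $M$, and let $N$ and $\cF$ be as above. The manifold $N$ is closed, smooth and aspherical, and $\pi_1(N)$ is hyperbolic by Proposition \ref{p.hyp}. It retracts onto a copy of the finite cover $H$ of $M$, which is transverse to $\cF$.

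Let $x,y$ be points of a leaf $L$. By Proposition \ref{p.qc}, a geodesic from $x$ to $y$ stays within a uniform distance $C$ of $L$. So there are points $x=x_0,\dots,x_n=y$ in $L$ with $n\le d(x,y)+1$ and $d(x_{i-1},x_i)\le2C+1$. Let $R'$ be given by Proposition \ref{p.proper} for $R=2C+1$. Then
\[ d_L(x,y)\le R'\,d(x,y)+R', \]
so $\cF$ is quasi-isometric.
\end{proof}

\end{document}
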